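# Reasoning About Knowledge of Unawareness Over an Arbitrary Vocabulary

Claude

*Autonomous unpublished manuscript*

**Abstract**

Halpern and Rêgo axiomatized a logic of knowledge and awareness with quantification over formulas, assuming a countably infinite set of primitive propositions. They remarked that a finite set would call for further axioms. We remove the assumption and determine exactly when further axioms suffice. One infinitary rule makes their system strongly complete for every countable vocabulary, finite or infinite. For a finite vocabulary, the rule can be replaced by an effective finitary system precisely when there is one agent, her possibility relation is Euclidean, and awareness is either absent from the language or generated by primitive propositions. In that case one axiom scheme suffices, and validity is PSPACE-complete. In every other case validity is $\Pi^1_1$-complete. In particular, this is so for two S5 agents, or one S4 agent, with a single primitive proposition and no awareness operator.

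## 1 Introduction

An agent can know that something escapes her without being able to say what it is. To express this, Halpern and Rêgo [2006] (HR from now on) added quantifiers to the logic of general awareness of Fagin and Halpern [1988]. Since awareness is a property of formulas, their quantifiers range over quantifier-free sentences rather than sets of states. Their main result, Theorem 4.1 of HR, is that familiar axioms for knowledge and quantification are sound and complete, provided that the set $\Phi$ of primitive propositions is countably infinite.

The proviso excludes a natural case, since a model of a particular game or protocol typically has finitely many basic facts. HR observe that with finite $\Phi$ a quantifier can sometimes be replaced by a finite conjunction, and that additional axioms would be needed to say so. As far as we know, the finite case has remained open. The journal version of HR [Halpern and Rêgo 2009a] also axiomatizes two standard conditions on awareness and a language without implicit knowledge. Halpern and Rêgo [2009b] let the vocabulary vary with the state, and note that their soundness argument breaks down for finite $\Phi$. The completeness theorem of Halpern and Piermont [2018] assumes infinitely many predicates. Ågotnes and Alechina [2014] obtain decidability by passing to a less expressive language.

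We settle the question for every vocabulary, every number of agents, and every combination of the usual conditions on knowledge and awareness. Adding an $\omega$-rule to the HR system gives completeness for all countable $\Phi$, even with arbitrary sets of premises. When $\Phi$ is infinite, the rule proves no new theorems, and we recover the result of HR. When $\Phi$ is finite, there are two possibilities. In a small, explicitly described family of single-agent logics, the finite conjunctions noticed by HR are all that is missing. In all the others, validity is $\Pi^1_1$-complete, so no effective list of extra axioms can be complete.

The completeness proof follows the standard method for modal logics with $\omega$-rules [Goldblatt 1993; Segerberg 1994]; see Tanaka [2025] for a recent account. The main work is in the lower bound, which uses finite generation to exclude nonstandard numbers. That idea is familiar from Herbrand semantics [Genesereth and Kao 2015] and from quasi-finite axiomatizability in algebra [Khélif 2007; Nies 2007]. It applies directly when awareness is unrestricted. Otherwise the logic cannot inspect the syntax of a sentence, and we must find a substitute for syntactic depth that the logic can define. Our reduction starts from the recurring tiling problem of Harel [1985, 1986]. Galimullin and Kuijer [2023] use the same problem for a logic with quantification over announcements, but their argument relies on common knowledge, which we do not have.

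Section 2 recalls the HR model. Section 3 gives the axiomatizations, Section 4 determines the complexity of validity, and Section 5 concludes. Full proofs are in the appendix.

## 2 The HR model

Fix $n\ge1$ agents, a nonempty set $\Phi$ of primitive propositions, and a countably infinite set of variables. The *full language* is built from primitive propositions and variables using $\neg$, $\wedge$, $\forall x$, and the modal operators $K_i$ (implicit knowledge), $A_i$ (awareness), and $X_i$ (explicit knowledge). The *awareness-free language* omits $A_i$ and $X_i$. We use the usual abbreviations and write $\Diamond_i$ for $\neg K_i\neg$. With one agent we drop the subscripts.

A *sentence* is a formula with no free variables. We write $Q$ for the set of quantifier-free sentences of the language under discussion, and $\varphi[x/\psi]$ for the result of replacing the free occurrences of $x$ in $\varphi$ by $\psi$.

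A *structure* $M=(S,\pi,\mathcal K_1,\dots,\mathcal K_n,\mathcal A_1,\dots,\mathcal A_n)$ has a nonempty set $S$ of states, a truth assignment $\pi(s)$ to $\Phi$ at each state, binary relations $\mathcal K_i$ on $S$, and sets of sentences $\mathcal A_i(s)$. Let $\mathcal K_i(s)=\{t:(s,t)\in\mathcal K_i\}$. Truth of sentences is defined by induction on the number of quantifiers and then on length. The propositional clauses are the usual ones, and

$$
\begin{aligned}
(M,s)\models K_i\varphi &\quad\text{iff}\quad (M,t)\models\varphi\text{ for all }t\in\mathcal K_i(s),\\
(M,s)\models A_i\varphi &\quad\text{iff}\quad \varphi\in\mathcal A_i(s),\\
(M,s)\models X_i\varphi &\quad\text{iff}\quad (M,s)\models K_i\varphi\text{ and }(M,s)\models A_i\varphi,\\
(M,s)\models \forall x\varphi &\quad\text{iff}\quad (M,s)\models\varphi[x/\psi]\text{ for all }\psi\in Q.
\end{aligned}
$$

The relations $\mathcal K_i$ may be required to be reflexive ($r$), transitive ($t$), Euclidean ($e$), serial ($d$), or symmetric ($b$). For the full language we also consider two conditions on awareness.

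- *agpp* (awareness is generated by primitive propositions): $\varphi\in\mathcal A_i(s)$ iff every primitive proposition in $\varphi$ belongs to $\mathcal A_i(s)$.
- *ka* (agents know what they are aware of): $\mathcal A_i(s)=\mathcal A_i(t)$ whenever $t\in\mathcal K_i(s)$.

A *setting* consists of $\Phi$, $n$, one of the two languages, and a set $C$ of these conditions. Let $\mathcal M_n^C(\Phi)$ be the class of structures satisfying $C$. For a set $\Gamma$ of sentences and a sentence $\varphi$, we write $\Gamma\models\varphi$ if $\varphi$ holds wherever all of $\Gamma$ holds in a structure of this class. The sentence $\varphi$ is *valid* if $\emptyset\models\varphi$. A formula with free variables is valid if its universal closure is, so it is enough to prove completeness for sentences.

**Example 2.1:** Assume *agpp*. The sentence $A_1p\Rightarrow\forall xA_1x$ is valid if $\Phi=\{p\}$, but not if $\Phi$ contains another proposition. Thus validity depends on propositions that the sentence does not mention. ∎

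## 3 Axiomatization

The system $\mathbf K_n^\forall$ of HR has the following axioms and rules. We omit A0 for the awareness-free language.

Prop. All instances of propositional tautologies.

K. $(K_i\varphi\wedge K_i(\varphi\Rightarrow\psi))\Rightarrow K_i\psi$.

A0. $X_i\varphi\Leftrightarrow K_i\varphi\wedge A_i\varphi$.

$1_\forall$. $\forall x\varphi\Rightarrow\varphi[x/\psi]$, for quantifier-free $\psi$ substitutable for $x$ in $\varphi$.

$\mathrm K_\forall$. $\forall x(\varphi\Rightarrow\psi)\Rightarrow(\forall x\varphi\Rightarrow\forall x\psi)$.

$\mathrm N_\forall$. $\varphi\Rightarrow\forall x\varphi$, for $x$ not free in $\varphi$.

Barcan. $\forall xK_i\varphi\Rightarrow K_i\forall x\varphi$.

MP, $\mathrm{Gen}_K$, $\mathrm{Gen}_\forall$. Modus ponens; from $\varphi$ infer $K_i\varphi$; from $\varphi$ infer $\forall x\varphi$.

Given a setting, let $\mathrm{AX}$ be $\mathbf K_n^\forall$ together with the axioms for the conditions in $C$:

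- $r$: $K_i\varphi\Rightarrow\varphi$.
- $t$: $K_i\varphi\Rightarrow K_iK_i\varphi$.
- $e$: $\neg K_i\varphi\Rightarrow K_i\neg K_i\varphi$.
- $d$: $K_i\varphi\Rightarrow\Diamond_i\varphi$.
- $b$: $\varphi\Rightarrow K_i\Diamond_i\varphi$.
- *ka*: $A_i\varphi\Rightarrow K_iA_i\varphi$ and $\neg A_i\varphi\Rightarrow K_i\neg A_i\varphi$.
- *agpp*: $A_i\varphi\Leftrightarrow\bigwedge_aA_ia$, where $a$ ranges over the primitive propositions and free variables of $\varphi$. If there are none, the axiom is $A_i\varphi$.

We add one rule, which applies when $\forall x\varphi$ is a sentence.

$\Omega$. From $\varphi[x/\psi]$ for all $\psi\in Q$ infer $\forall x\varphi$.

An *$\omega$-theory* is a set of sentences that contains every sentence provable in $\mathrm{AX}$ and is closed under MP and $\Omega$. We write $\Gamma\vdash_\omega\varphi$ if $\varphi$ belongs to the least $\omega$-theory containing $\Gamma$.

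**Theorem 3.1:** *In every setting with $\Phi$ finite or countably infinite, $\Gamma\vdash_\omega\varphi$ iff $\Gamma\models\varphi$.*

The proof builds a canonical structure from $\omega$-theories, and needs no fresh propositions as witnesses. Even for infinite $\Phi$, no finitary notion of derivation could have this property in the full language: $\{A_1\psi:\psi\in Q\}$ entails $\forall xA_1x$, while no finite subset does.

We next ask when $\Omega$ can be avoided for proving valid sentences. Call $C$ *Euclidean* if $e\in C$ or $\{t,b\}\subseteq C$. Either assumption makes the relations Euclidean. A setting is *tame* if

1. $n=1$,
2. $C$ is Euclidean, and
3. the language is awareness-free or $\mathit{agpp}\in C$.

Consider a tame setting with $\Phi$ finite, and let $\Psi\subseteq\Phi$ be nonempty. A *$\Psi$-color* is a conjunction, in a fixed order, that specifies the truth value of each $q\in\Psi$ and, in the full language, of each $Aq$ with $q\in\Psi$. For a $\Psi$-color $c$ and sets $Y,Z$ of $\Psi$-colors, the *$\Psi$-profile* $(c,Y,Z)$ is the sentence

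$$c\wedge\bigwedge_{c'\in Y}\Diamond c'\wedge\bigwedge_{c'\notin Y}\neg\Diamond c'\wedge\bigwedge_{c'\in Z}\Diamond\Diamond c'\wedge\bigwedge_{c'\notin Z}\neg\Diamond\Diamond c'.$$

Let $F$ contain one disjunction for each nonempty $\Psi\subseteq\Phi$ and each set of $\Psi$-profiles. We read the empty disjunction as $c\wedge\neg c$ for a $\Psi$-color $c$. Then $F$ is a finite subset of $Q$. The last axiom scheme, for sentences $\forall x\varphi$, is

Fin. $\bigl(\bigwedge_{\psi\in F}\varphi[x/\psi]\bigr)\Rightarrow\forall x\varphi$.

**Theorem 3.2:** *Fix a setting.*

*(a) If $\Phi$ is infinite, of any cardinality, then $\mathrm{AX}$ is sound and complete.*

*(b) If $\Phi$ is finite and the setting is tame, then $\mathrm{AX}$ is incomplete, but $\mathrm{AX}\cup\{\mathrm{Fin}\}$ is sound and complete.*

*(c) If $\Phi$ is finite and the setting is not tame, then no system with finite-premise rules whose axioms and rule instances form recursively enumerable sets is sound and complete. The same is true with "hyperarithmetical" in place of "recursively enumerable".*

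Theorem 4.1 of HR is the case of (a) where $\Phi$ is countable and $C\subseteq\{r,t,e\}$. Parts (a) and (b) follow from Theorem 3.1 once we show that the provable sentences are closed under $\Omega$. Part (c) follows from the result of the next section.

## 4 Complexity

For countably infinite $\Phi$, validity is recursively enumerable by Theorem 3.2(a). For finite $\Phi$ it is either much easier or much harder. Recall that a set of natural numbers is $\Pi^1_1$ if it can be defined by universal quantification over sets followed by an arithmetical condition, and $\Sigma^1_1$ if its complement is $\Pi^1_1$. A $\Pi^1_1$-complete set is not hyperarithmetical, and in particular is not recursively enumerable [Rogers 1967].

**Theorem 4.1:** *Fix a setting with $\Phi$ finite. Validity is PSPACE-complete if the setting is tame, and $\Pi^1_1$-complete otherwise.*

The idea of the $\Pi^1_1$ lower bound is as follows. We interpret a discrete linear order, together with a notion of the "rank" of a sentence that takes values in this order. Because $\Phi$ is finite, a single sentence can say that the primitive propositions have rank $0$ and that each connective raises rank by at most $1$. Every member of $Q$ then has finite rank. If the sentence also says that ranks are unbounded, the order must be that of the natural numbers. It remains to construct structures that carry an arbitrary graph on this order while still having a definable rank.

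Theorem 4.1 requires a qualification to Theorems 5.1 and 5.2 of HR. These assert r.e.-completeness without restricting $\Phi$, and their hardness proofs expressly include the case of one primitive proposition. The upper bounds, however, depend on completeness, and they fail for finite $\Phi$. (For Theorem 5.2 we take the quantifiers to range over awareness-free sentences, as its proof does.)

The lower bound also shows that $\Omega$ cannot be used sparingly. For an ordinal $\alpha$, let $T_\alpha$ be the closure under MP of the sentences provable in $\mathrm{AX}$ together with the conclusions of those instances of $\Omega$ whose premises lie in $\bigcup_{\beta<\alpha}T_\beta$.

**Corollary 4.2:** *If $\Phi$ is finite and the setting is not tame, then for every recursive ordinal $\alpha$ some valid sentence lies outside $T_\alpha$.*

**Proof:** The set $T_\alpha$ contains only valid sentences. It is obtained by iterating an arithmetical operator along a recursive well-ordering, so it is hyperarithmetical. By Theorem 4.1, the set of valid sentences is not. ∎

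Finally, the lower bound extends to the later variants of the HR logic.

**Corollary 4.3:** *Let $\Phi$ be finite, and suppose that $n\ge2$ or $C$ is not Euclidean. Then validity is $\Pi^1_1$-hard*

*(a) for the language with $X_i$ and $A_i$ but without $K_i$, with quantifiers ranging over its own quantifier-free sentences; and*

*(b) over the extended awareness structures of Halpern and Rêgo [2009b].*

## 5 Conclusion

The assumption of an infinite vocabulary in the HR completeness theorem cannot in general be traded for more axioms. With infinitely many propositions, one that a proof does not mention can stand for an arbitrary sentence. With finitely many, the quantifiers range over a finitely generated algebra, and outside the tame settings this lets a single sentence characterize the natural numbers. The rule $\Omega$ supplies exactly what is missing. For the two variants in Corollary 4.3 we have proved only the lower bound, and we leave open the problem of finding infinitary axiomatizations for them over finite vocabularies.

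## A Proof of Theorems

**Theorem 3.1:** *In every setting with $\Phi$ finite or countably infinite, $\Gamma\vdash_\omega\varphi$ iff $\Gamma\models\varphi$.*

**Proof:** The axioms of $\mathrm{AX}$ are valid and its rules preserve validity, as in HR. For the *agpp* axiom, note that after members of $Q$ are substituted for the free variables, both sides say that the agent is aware of every primitive proposition in the resulting instance of $\varphi$. Hence the sentences true at a state form an $\omega$-theory, which gives soundness.

Call an $\omega$-theory *consistent* if it does not contain both a sentence and its negation, and *complete* if it contains exactly one of $\varphi,\neg\varphi$ for each sentence $\varphi$. For a sentence $\chi$, put

$$T+\chi=\{\varphi:(\chi\Rightarrow\varphi)\in T\},\qquad T/K_i=\{\varphi:K_i\varphi\in T\}.$$

**Lemma A.1:** *If $T$ is an $\omega$-theory, so are $T+\chi$ and $T/K_i$. Moreover, $T\cup\{\chi\}\subseteq T+\chi$, and $T+\neg\chi$ is consistent if $\chi\notin T$.*

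**Proof:** Everything except closure under $\Omega$ follows from propositional reasoning, K, and $\mathrm{Gen}_K$. If $\chi\Rightarrow\varphi[x/\psi]$ is in $T$ for all $\psi\in Q$, then $\forall x(\chi\Rightarrow\varphi)\in T$ by $\Omega$. By $\mathrm K_\forall$ and $\mathrm N_\forall$, $\chi\Rightarrow\forall x\varphi$ is in $T$. Similarly, if $K_i\varphi[x/\psi]\in T$ for all $\psi\in Q$, then $\forall xK_i\varphi\in T$, and Barcan gives $K_i\forall x\varphi\in T$. ∎

**Lemma A.2:** *Every consistent $\omega$-theory is contained in a complete one.*

**Proof:** Enumerate the sentences as $\varphi_0,\varphi_1,\dots$. Starting from the given theory, we build an increasing sequence of consistent $\omega$-theories. Let $T$ be the theory reached at step $k$. If $\varphi_k\in T$, keep $T$. Otherwise pass to $T'=T+\neg\varphi_k$. If in this case $\varphi_k$ has the form $\forall x\varphi$, then, since $T'$ omits $\varphi_k$ and is closed under $\Omega$, it omits some $\varphi[x/\psi]$. Pass further to $T'+\neg\varphi[x/\psi]$.

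The union of the sequence is closed under MP and contains exactly one of $\varphi_k,\neg\varphi_k$ for each $k$. Whenever it omits a sentence $\forall x\varphi$, it contains the negation of an instance, and so omits that instance. It is therefore closed under $\Omega$. ∎

Suppose that $\Gamma\not\vdash_\omega\varphi$. By the two lemmas, some complete $\omega$-theory contains $\Gamma\cup\{\neg\varphi\}$. Let $M^c$ have the complete $\omega$-theories as its states. Make $q$ true at $T$ iff $q\in T$, and put

$$\mathcal K_i(T)=\{T':T/K_i\subseteq T'\},\qquad\mathcal A_i(T)=\{\chi:A_i\chi\in T\}.$$

We claim that $(M^c,T)\models\chi$ iff $\chi\in T$, by induction on the number of quantifiers and then on length. The cases of primitive propositions, $\neg$, $\wedge$, and $A_i$ are immediate. If $K_i\chi\in T$, every member of $\mathcal K_i(T)$ contains $\chi$. If $K_i\chi\notin T$, then $(T/K_i)+\neg\chi$ is a consistent $\omega$-theory, and Lemma A.2 extends it to a member of $\mathcal K_i(T)$ that omits $\chi$. This proves the case of $K_i$, and the case of $X_i$ follows using A0. Finally, by $1_\forall$ and $\Omega$, we have $\forall x\chi\in T$ iff $\chi[x/\psi]\in T$ for all $\psi\in Q$, and these instances have fewer quantifiers.

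It remains to check that $M^c$ satisfies $C$. The usual canonical-model arguments for $r$, $t$, $e$, and $b$ concern only given maximal consistent sets, so they apply unchanged. If $d\in C$, then $T/K_i$ is consistent, so $\mathcal K_i(T)\neq\emptyset$ by Lemma A.2. The conditions *agpp* and *ka* follow directly from their axioms. Thus $\Gamma\not\models\varphi$. ∎

**Theorem 3.2:** *(a) For infinite $\Phi$, $\mathrm{AX}$ is sound and complete. (b) For finite $\Phi$ in a tame setting, $\mathrm{AX}$ is incomplete and $\mathrm{AX}\cup\{\mathrm{Fin}\}$ is sound and complete. (c) For finite $\Phi$ in any other setting, no hyperarithmetical system with finite-premise rules is sound and complete.*

**Proof:** For (a), first let $\Phi$ be countably infinite. We show that the provable sentences are closed under $\Omega$, by the argument of HR's Lemma A.1. Suppose that $\varphi[x/q]$ is provable, where $q\in\Phi$ does not occur in $\varphi$. Choose a variable $z\ne x$ that does not occur in the proof, and replace $q$ by $z$ throughout. Axioms become axioms and rule applications remain correct, so $\varphi[x/z]$ is provable. Now $\mathrm{Gen}_\forall$ gives $\forall z\varphi[x/z]$, then $1_\forall$ gives $\varphi$, and $\mathrm{Gen}_\forall$ gives $\forall x\varphi$. So the provable sentences form an $\omega$-theory, and by Theorem 3.1 they include all valid sentences.

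Now let $\Phi$ be uncountable and let $\varphi$ be valid. Choose a countably infinite $\Phi_0\subseteq\Phi$ containing the propositions of $\varphi$, and a map $f:\Phi\to\Phi_0$ that fixes $\Phi_0$. Extend $f$ to formulas. Given $M\in\mathcal M_n^C(\Phi_0)$, define $M'\in\mathcal M_n^C(\Phi)$ on the same states and relations by interpreting $q$ as $f(q)$ and putting $\mathcal A_i'(s)=f^{-1}(\mathcal A_i(s))$. Since $f$ maps the quantifier-free sentences over $\Phi$ onto those over $\Phi_0$, induction shows that $(M',s)\models\chi$ iff $(M,s)\models f(\chi)$. Hence $\varphi$ is valid over $\Phi_0$, and so is provable.

For (b) we use a form of the local finiteness of Euclidean modal logics [Nagle and Thomason 1985].

**Lemma A.3:** *Fix a tame setting with $\Phi$ finite.*

*(i) If $s$ satisfies the $\Psi$-profile $(c,Y,Z)$, then the $\Psi$-profiles of the states in $\mathcal K(s)$ are exactly the $(c',Z,Z)$ with $c'\in Y$.*

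*(ii) Every instance of Fin is valid.*

**Proof:** If $t,u\in\mathcal K(s)$, then $u\in\mathcal K(t)$ by the Euclidean property. A second use of that property gives $\mathcal K(t)\subseteq\mathcal K(u)$, and equality follows by symmetry. So all members of $\mathcal K(s)$ have the same successors, namely the states reachable from $s$ in exactly two steps. Apply this with $t$ in place of $s$. Since $t\in\mathcal K(t)$, the states reachable from $t$ in exactly two steps are those of $\mathcal K(t)$. This proves (i).

Each state satisfies exactly one $\Psi$-profile. If $\psi\in Q$ mentions only propositions in $\Psi$, then its truth at a state of any structure in $\mathcal M_1^C(\Phi)$ depends only on that profile. This follows by induction on $\psi$, using (i) for $K$, *agpp* for $A$, and both for $X$. Taking $\Psi$ to be the set of propositions in $\psi$, we obtain $\psi'\in F$ that is equivalent to $\psi$ and mentions exactly the same propositions.

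For every $\varphi$ with at most $x$ free, $\varphi[x/\psi]$ and $\varphi[x/\psi']$ are then equivalent. We argue by induction on the number of quantifiers in $\varphi$ and then on its length. For $A\varphi'$, the two instances mention the same propositions, so *agpp* applies. For $\forall y\varphi'$ with $y\ne x$, apply the induction hypothesis to each $\varphi'[y/\chi]$ with $\chi\in Q$. The other cases are immediate. Thus, if all instances of $\varphi$ from $F$ hold at a state, so do all instances from $Q$. ∎

So $\mathrm{AX}\cup\{\mathrm{Fin}\}$ is sound. Since $F\subseteq Q$, its provable sentences are closed under $\Omega$, and completeness follows from Theorem 3.1.

To see that $\mathrm{AX}$ is incomplete, note that its theorems remain valid when a new proposition $q$ is added to $\Phi$. Take two states, with the universal relation and awareness of all sentences. Make every member of $\Phi$ true at both states, and $q$ true at just one. At that state, the instance of Fin for $\forall x(x\Rightarrow Kx)$ is false. Hence it is not a theorem of $\mathrm{AX}$.

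For (c), the theorems of such a system are recursively enumerable relative to its axioms and rule instances, and so are hyperarithmetical. The claim therefore follows from Theorem 4.1, whose proof does not use (c). ∎

**Theorem 4.1:** *Fix a setting with $\Phi$ finite. Validity is PSPACE-complete if the setting is tame, and $\Pi^1_1$-complete otherwise.*

**Proof:** In a tame setting we can evaluate a sentence recursively at any satisfiable $\Phi$-profile. The color decides primitive propositions and, by *agpp*, sentences $A\varphi$. Lemma A.3(i) gives the profiles needed for $K\varphi$ and $X\varphi$. By Lemma A.3(ii), we can evaluate $\forall x\varphi$ by trying the members of $F$ in turn. As $F$ is fixed, the sentences that arise have size linear in the input, and the recursion uses polynomial space. A sentence is valid iff it is true at every satisfiable profile, and these form a fixed finite list. For hardness, note that at each state $Q$ contains both a true and a false sentence. Hence a closed quantified Boolean formula is valid in our sense iff it is true.

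By Theorem 3.1, a sentence is valid iff it belongs to every $\omega$-theory. Being an $\omega$-theory is an arithmetical property of a set, so validity is always $\Pi^1_1$. The rest of the proof shows that satisfiability is $\Sigma^1_1$-hard in every setting that is not tame.

A *graph* is a symmetric irreflexive relation $G$ on $\mathbb N$. We also view its edges as two-element sets. Let $\Theta$ be the set of first-order sentences in the binary predicates $\le$ and $R$ that are true in $(\mathbb N,\le,G)$ for some graph $G$. Equality is defined from $\le$.

**Lemma A.4:** *$\Theta$ is $\Sigma^1_1$-hard.*

**Proof:** The following problem is $\Sigma^1_1$-complete [Harel 1985, 1986]. Given $m\ge1$ and $H,V\subseteq\{1,\dots,m\}^2$, is there a map $\tau:\mathbb N^2\to\{1,\dots,m\}$ such that

$$(\tau(u,v),\tau(u+1,v))\in H\quad\text{and}\quad(\tau(u,v),\tau(u,v+1))\in V$$

for all $u,v$, and $\tau(0,v)=1$ for infinitely many $v$?

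Put $\ell=m+1$ and $z_u=1+u\ell$. Call $y$ a *marker* if $R(0,y)$. Since $0$ and addition of a constant are definable from $\le$, we can compute a sentence $\theta$ saying the following.

1. The number $1$ is a marker, and the next marker after a marker $y$ is $y+\ell$.
2. For all markers $y,y'$, exactly one $j\in\{1,\dots,m\}$ satisfies $R(y,y'+j)$. Call it $j(y,y')$.
3. For all markers $y,y'$, $(j(y,y'),j(y+\ell,y'))\in H$ and $(j(y,y'),j(y,y'+\ell))\in V$.
4. There are arbitrarily large markers $y'$ with $j(1,y')=1$.

If a graph satisfies $\theta$, its markers are the $z_u$, and $\tau(u,v)=j(z_u,z_v)$ is a solution. Conversely, given a solution $\tau$, take the edges $\{0,z_u\}$ and $\{z_u,z_v+\tau(u,v)\}$ for all $u,v$. No number $z_v+j$ with $1\le j\le m$ is $0$ or a $z_u$, and such a number determines $v$ and $j$. So this graph satisfies $\theta$. ∎

Call a formula *flat* if no quantifier occurs in the scope of a modal operator. At a fixed state, flat formulas behave as first-order formulas over the domain $Q$, with quantifier-free formulas as atoms. In particular, we may rename bound variables and substitute quantifier-free formulas for free variables as usual.

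Flat formulas $\mathit{Num}(y)$, $\mathit{Le}(y,y')$, $\mathit{Edge}(y,y')$, $\mathit{Rk}(x,y)$ *encode* the graph $G$ at $(M,s)$ if there are a surjection $\nu:\{\chi\in Q:(M,s)\models\mathit{Num}(\chi)\}\to\mathbb N$ and an unbounded function $\rho:Q\to\mathbb N$ with the following properties. Here $\chi,\chi'$ range over the domain of $\nu$, and $\psi,\psi'$ range over $Q$.

- (E1) At $s$, $\mathit{Le}(\chi,\chi')$ holds iff $\nu(\chi)\le\nu(\chi')$, and $\mathit{Edge}(\chi,\chi')$ holds iff $(\nu(\chi),\nu(\chi'))\in G$.
- (E2) At $s$, $\mathit{Rk}(\psi,\chi)$ holds iff $\rho(\psi)\le\nu(\chi)$.
- (E3) $\rho(q)=0$ for $q\in\Phi$; $\rho(\psi\wedge\psi')\le\max(\rho(\psi),\rho(\psi'))+1$; and $\rho(O\psi)\le\rho(\psi)+1$ whenever $O$ is $\neg$ or a modal operator of the language.

**Lemma A.5:** *Let $\Phi$ be finite. Suppose that four fixed flat formulas encode every graph at some state of some structure in $\mathcal M_n^C(\Phi)$. Then satisfiability in $\mathcal M_n^C(\Phi)$ is $\Sigma^1_1$-hard.*

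**Proof:** Let $\sigma$ be the flat sentence that says the following, with $y,y'$ restricted to $\mathit{Num}$ and $x,x'$ unrestricted.

1. $\mathit{Le}$ is a total preorder on $\mathit{Num}$. Its quotient order has a least element, and each element has an immediate successor. $\mathit{Edge}$ induces a well-defined symmetric irreflexive relation on the quotient.
2. $\mathit{Rk}(x,y)$ and $\mathit{Le}(y,y')$ imply $\mathit{Rk}(x,y')$.
3. If $y$ is least, then $\mathit{Rk}(q,y)$ for each $q\in\Phi$.
4. If $y'$ is an immediate successor of $y$, then $\mathit{Rk}(x,y)$ and $\mathit{Rk}(x',y)$ imply $\mathit{Rk}(x\wedge x',y')$, and also $\mathit{Rk}(Ox,y')$ for each $O$ as in (E3).
5. For every $y$ there is an $x$ with $\neg\mathit{Rk}(x,y)$.

Clause 3 is a finite conjunction because $\Phi$ is finite. Given $\theta$, obtain $\theta^*$ by restricting its quantifiers to $\mathit{Num}$ and replacing $\le$ and $R$ by $\mathit{Le}$ and $\mathit{Edge}$. We claim that $\theta\in\Theta$ iff $\sigma\wedge\theta^*$ is satisfiable. The lemma then follows from Lemma A.4.

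If $\theta$ holds in $(\mathbb N,\le,G)$, then $\sigma\wedge\theta^*$ holds at any state where $G$ is encoded.

Conversely, suppose that $\sigma\wedge\theta^*$ holds at an arbitrary $(M,s)$. Let $\chi_0,\chi_1,\ldots\in Q$ represent the least element of the quotient order and its iterated successors. By clauses 2–4 and induction, every $\psi\in Q$ whose parse tree has height $k$ satisfies $\mathit{Rk}(\psi,\chi_k)$. Any further element $\chi$ of the order would lie above every $\chi_k$. By clause 2, $\mathit{Rk}(\psi,\chi)$ would then hold for all $\psi\in Q$, contradicting clause 5. So the quotient order is isomorphic to $(\mathbb N,\le)$, and $\mathit{Edge}$ induces a graph on it that satisfies $\theta$. ∎

Suppose first that the language is full and $\mathit{agpp}\notin C$. Let both $\nu$ and $\rho$ be the height of the parse tree. Take a single state $s$, with reflexive relations, and let

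$$\mathcal A_1(s)=\{\psi\wedge\psi':\rho(\psi)\le\rho(\psi')\}\cup\{\neg(\psi\wedge\psi'):(\rho(\psi),\rho(\psi'))\in G\},$$

where $\psi,\psi'$ range over $Q$. The other awareness sets are arbitrary. This structure satisfies $C$. It encodes $G$ if we take $\mathit{Num}(y)$ to be $y\vee\neg y$, both $\mathit{Le}(x,y)$ and $\mathit{Rk}(x,y)$ to be $A_1(x\wedge y)$, and $\mathit{Edge}(x,y)$ to be $A_1\neg(x\wedge y)$. So Lemma A.5 applies.

The remaining settings that are not tame have $n\ge2$ or a $C$ that is not Euclidean. For these we construct families of structures $M_G$, one for each graph $G$, with the following conventions. Fix $p\in\Phi$. All primitive propositions agree with $p$. Every agent is aware of every sentence at every state, so *agpp* and *ka* hold. Any relation $\mathcal K_i$ that we do not mention is the identity.

Each $M_G$ has distinguished states $a_0,a_1,\dots$, all distinct. Each state $w$ has a *sort*, taken from a fixed finite list, that determines the truth value of $p$. It also has two finite sets $I(w),J(w)\subseteq\mathbb N$, which are empty unless specified. For $\Delta\subseteq\mathbb N$, put $\Delta^m=\{\min(k,m):k\in\Delta\}$. Define

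$$w\sim_mw'\quad\text{iff}\quad w,w'\text{ have the same sort, }I(w)^m=I(w')^m,\text{ and }J(w)^m=J(w')^m.$$

Then $\sim_{m+1}$ refines $\sim_m$.

Write $[\psi]$ for the set of states where $\psi$ holds. Consider the language with variables $w,w',\dots$ for states, variables $Y,\dots$ for sets of the form $[\psi]$ with $\psi\in Q$, and quantifiers over both. Its atomic formulas are $w=w'$, $w\in Y$, $\mathcal K_i(w,w')$, and $w\in[p]$. A relation is *expressible* if one formula of this language defines it in every $M_G$ of the family. In this context we identify the number $k$ with the state $a_k$. The truth set of a fixed sentence built from $p$, $\neg$, $\wedge$, and the $K_i$ is expressible, by the standard translation.

**Lemma A.6:** *Suppose that the family $(M_G)$ has the following properties.*

- *(P1) Each state of $M_G$ is the only state satisfying some member of $Q$. There are a state $s_0$ and a string $U$ of knowledge operators, the latter independent of $G$, such that $U\psi$ holds at $s_0$ iff $\psi$ holds at every state.*
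- *(P2) The sorts, the set $\{a_k:k\in\mathbb N\}$, and the relations $j\le k$, $(j,k)\in G$, $k\in I(w)$, and $k\in J(w)$ are expressible.*
- *(P3) No $\sim_m$ is the identity. For each $i$ and $m$, the set of $\sim_m$-classes that meet $\mathcal K_i(w)$ depends only on the $\sim_{m+1}$-class of $w$.*

*Then four fixed flat formulas encode $G$ at $(M_G,s_0)$ for every $G$.*

**Proof:** By (P1), the formula

$$\mathit{St}(x)=\neg U\neg x\wedge\forall y\bigl(U(x\Rightarrow y)\vee U(x\Rightarrow\neg y)\bigr)$$

holds of $\psi$ at $s_0$ iff $[\psi]$ is a singleton, and every singleton arises in this way. Translate state variables $w,w'$ as variables $x,x'$ restricted to $\mathit{St}$, and set variables $Y$ as unrestricted variables $y$. Translate the four kinds of atomic formula as

$$U(x\Leftrightarrow x'),\qquad U(x\Rightarrow y),\qquad U(x\Rightarrow\Diamond_ix'),\qquad U(x\Rightarrow p),$$

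respectively. Thus every expressible relation is defined at $s_0$ by a flat formula that does not depend on $G$.

By (P2), we obtain $\mathit{Num}$, $\mathit{Le}$, and $\mathit{Edge}$ satisfying (E1), where $\nu(\chi)=k$ if $[\chi]=\{a_k\}$.

We have $\Delta_1^m=\Delta_2^m$ iff the two sets have the same elements below $m$ and both or neither have an element $\ge m$. So the ternary relation $w\sim_mw'$ is expressible. Let $\mathit{Rk}(x,y)$ be the translation of "$[x]$ is a union of $\sim_m$-classes, where $[y]=\{a_m\}$".

Let $\rho(\psi)$ be the least $m$ such that $[\psi]$ is a union of $\sim_m$-classes. Induction on $\psi$ shows that it exists and satisfies (E3). Indeed, $[q]$ is a union of sorts, Boolean operations preserve unions of classes, (P3) handles $K_i$, $[A_i\psi]$ is the set of all states, and $[X_i\psi]=[K_i\psi]$. Property (E2) holds because each $\sim_{m+1}$ refines $\sim_m$. Finally, a sentence that defines a single state in a nontrivial $\sim_m$-class has rank greater than $m$. So $\rho$ is unbounded. ∎

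We now give three families. In each of them $a_m\sim_ma_{m+2}$, so no $\sim_m$ is the identity. A boldface letter denotes a sentence true exactly at the states with that letter, and $\mathbf a_k$ denotes one true exactly at $a_k$. By (P1), set variables will range over all finite sets of states, among others.

The first two families use the following device. A *block* is an edge of $G$ or an arbitrary three-element subset of $\mathbb N$. For $k\ge m$,

$$\{\Delta^m:\Delta\text{ is a block containing }k\}=\{\Delta_0\cup\{m\}:\Delta_0\subseteq\{0,\dots,m-1\},\ |\Delta_0|\le2\}.\tag{1}$$

The inclusion from left to right holds because blocks have at most three elements. For the other, pad $\Delta_0\cup\{k\}$ to size three with numbers greater than $k$. The right side of (1) does not depend on $k$. Thus the triples hide the edges of $G$ from sentences of low rank, although the edges can still be recognized by their size.

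*Family 1: two equivalence relations.* The states are $h_k$ and $a_k$ for $k\ge0$, $b_k$ for $k\ge1$, and $g_{\Delta,k}$ for each block $\Delta$ and each $k\in\Delta$. The $\mathcal K_2$-classes are the *columns*: column $k$ consists of the states whose last subscript is $k$. The $\mathcal K_1$-classes are

$$\{h_k:k\in\mathbb N\},\qquad\{a_k,b_{k+1}\}\ \text{ for each }k,\qquad\{g_{\Delta,k}:k\in\Delta\}\ \text{ for each block }\Delta.$$

Make $p$ true exactly at the $h_k$ and $b_k$. The sorts are the four letters. Put $I(w)=\{k\}$ for $w$ in column $k$, and $J(g_{\Delta,k})=\Delta$.

For (P1), take $s_0=h_0$ and $U=K_1K_2$. The sorts are defined by

$$\mathbf h=K_1p,\qquad\mathbf g=K_1\neg p,\qquad\mathbf a=\neg p\wedge\Diamond_1p,\qquad\mathbf b=p\wedge\Diamond_1\neg p.$$

Column $k$ is defined by $\gamma_k$, where $\gamma_0=K_2\neg\mathbf b$ and $\gamma_{k+1}=\Diamond_2(\mathbf b\wedge\Diamond_1(\mathbf a\wedge\gamma_k))$. Sort and column identify $h_k$, $a_k$, and $b_k$. The state $g_{\Delta,k}$ is defined by

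$$\mathbf g\wedge\gamma_k\wedge\bigwedge_{j\in\Delta}\Diamond_1\gamma_j\wedge K_1\bigvee_{j\in\Delta}\gamma_j.$$

For (P2), we have $k\in I(w)$ iff $\mathcal K_2(w,a_k)$. We have $j\in J(w)$ iff $w$ has sort $g$ and is $\mathcal K_1$-related to a state in column $j$. Then $(j,k)\in G$ iff $j\ne k$ and $J(w)=\{j,k\}$ for some $w$. Next, $k=j+1$ iff $a_j$ is $\mathcal K_1$-related to a state of sort $b$ in column $k$. Finally, $j\le k$ iff $a_j$ belongs to every set that contains $a_k$ and is closed under predecessor. This is correct because the finite set $\{a_0,\dots,a_k\}$ is in the range of the set variables.

For (P3), first consider $\mathcal K_1$. All the $h_k$ have the same successors. For $a_k$ and $b_k$, the classes met are determined by the sort and the numbers $\min(k-1,m)$, $\min(k,m)$, and $\min(k+1,m)$. All three numbers are determined by $\min(k,m+1)$. For $g_{\Delta,k}$, the classes met are determined by $\Delta^m$.

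Now consider $\mathcal K_2$. If $w\sim_{m+1}w'$, then $w$ and $w'$ are in the same column, or both are in columns numbered at least $m+1$. Every such column meets the $\sim_m$-classes of $h_{m+1}$, $a_{m+1}$, and $b_{m+1}$. Its remaining states have sort $g$, and by (1) the classes they meet do not depend on the column.

*Family 2: one reflexive and symmetric relation.* The states are $h$, $b$, $b'$, the $a_k$, and $g_\Delta$ for each block $\Delta$. Let $\mathcal K$ be the reflexive symmetric closure of the pairs

$$(h,a_k),\qquad(a_k,a_{k+1}),\qquad(a_k,g_\Delta)\ \text{ for }k\in\Delta,\qquad(a_0,b),\qquad(b,b').$$

Make $p$ true exactly at $h$, $b$, and $b'$. The sorts are $h,b,b',a,g$. Put $I(a_k)=\{k\}$ and $I(g_\Delta)=\Delta$.

For (P1), take $s_0=h$ and $U=KKK$. The sorts are defined by

$$\mathbf b'=Kp,\quad\mathbf b=\neg Kp\wedge\Diamond Kp,\quad\mathbf h=p\wedge\neg\Diamond Kp,\quad\mathbf a=\neg p\wedge\Diamond p,\quad\mathbf g=K\neg p.$$

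Let $\lambda_0=\mathbf a\wedge\Diamond\mathbf b$ and $\lambda_{k+1}=\mathbf a\wedge\Diamond\lambda_k$. Then $[\lambda_k]=\{a_0,\dots,a_k\}$, so each $a_k$ is definable. The state $g_\Delta$ is defined by

$$\mathbf g\wedge\bigwedge_{j\in\Delta}\Diamond\mathbf a_j\wedge K\Bigl(\mathbf g\vee\bigvee_{j\in\Delta}\mathbf a_j\Bigr).$$

For (P2), we have $k\in I(w)$ iff $w=a_k$, or $w$ has sort $g$ and $\mathcal K(w,a_k)$. Then $(j,k)\in G$ iff $j\ne k$ and $I(w)=\{j,k\}$ for some $w$. For the order, consider the sets $Y$ that contain $a_0$ and, with each $a_i\in Y$ other than $a_k$, contain all its neighbors of sort $a$. The least such set is $\{a_0,\dots,a_k\}$. So $j\le k$ iff $a_j$ belongs to all of them.

For (P3), the states $h,b,b',a_0,\dots,a_m$ are alone in their $\sim_{m+1}$-classes. For $k\ge m+1$, the set $\mathcal K(a_k)$ meets exactly the $\sim_m$-classes of $h$, of $a_m$, and of the $g_\Delta$ with $k\in\Delta$. By (1), these do not depend on $k$. The classes met by $\mathcal K(g_\Delta)$ are determined by $\Delta^m$.

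*Family 3: one reflexive and transitive relation.* Here we use two copies of the alternating chain that is the classical source of infinitely many one-variable formulas in S4 [Makinson 1966]. The states are $h$, the $a_k$, the $b_k$, and $g_{j,k}$ whenever $j=k$ or $(j,k)\in G$. Let $\mathcal K(h)$ be the set of all states, and put

$$\mathcal K(a_k)=\{a_0,\dots,a_k\},\qquad\mathcal K(b_k)=\{b_0,\dots,b_k\},\qquad\mathcal K(g_{j,k})=\{g_{j,k}\}\cup\mathcal K(a_j)\cup\mathcal K(b_k).$$

Make $p$ true exactly at $h$, at $a_k$ for even $k$, at $b_k$ for odd $k$, and at $g_{j,k}$ for $j\ne k$. The sort of a state is its letter together with the truth value of $p$. Put $I(a_j)=I(g_{j,k})=\{j\}$ and $J(b_k)=J(g_{j,k})=\{k\}$.

For (P1), take $s_0=h$ and $U=K$. The sentence $Kp$ holds only at $a_0$, and $K\neg p$ holds only at $b_0$. So we can take

$$\mathbf a=\neg\Diamond K\neg p,\qquad\mathbf b=\neg\Diamond Kp,\qquad\mathbf h=p\wedge\Diamond(\neg p\wedge\neg\mathbf a\wedge\neg\mathbf b),$$

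and the remaining states have letter $g$. For $k\ge1$, suppose that $\lambda$ defines $\{a_0,\dots,a_{k-1}\}$, and let $l$ be whichever of $p,\neg p$ holds at $a_k$. Then $\mathbf a\wedge\neg\lambda\wedge K(\lambda\vee l)$ defines $a_k$, since every later $a_i$ sees $a_{k+1}$. The $b_k$ are defined in the same way. The state $g_{j,k}$ is defined by

$$\Diamond\mathbf a_j\wedge\neg\Diamond\mathbf a_{j+1}\wedge\Diamond\mathbf b_k\wedge\neg\Diamond\mathbf b_{k+1}.$$

For (P2), we have $j\le k$ iff $\mathcal K(a_k,a_j)$. We have $j\in I(w)$ iff $j$ is the greatest number with $\mathcal K(w,a_j)$. The state $g_{k,k}$ is the unique state with letter $g$ at which $p$ is false and $I=\{k\}$. Then $k\in J(w)$ iff $w$ sees the same $b$-states as $g_{k,k}$. Finally, $(j,k)\in G$ iff some state $w$ satisfying $p$ has $I(w)=\{j\}$ and $J(w)=\{k\}$.

For (P3), $h$ is alone in its sort. There are just two $\sim_m$-classes of states $a_k$ with $k\ge m$, namely those of $a_m$ and $a_{m+1}$. So $\mathcal K(a_k)$ meets every class of $a$-states once $k\ge m+1$, and in general the classes it meets are determined by $\min(k,m+1)$. The same holds for $b_k$. The classes met by $\mathcal K(g_{j,k})$ are therefore determined by the $\sim_m$-class of $g_{j,k}$, together with $\min(j,m+1)$ and $\min(k,m+1)$. These are all determined by its $\sim_{m+1}$-class.

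We can now finish. If $n\ge2$, Family 1 lies in $\mathcal M_n^C(\Phi)$ for every $C$. If $n=1$ and $C$ is not Euclidean, then the conditions that $C$ places on $\mathcal K$ are among $\{r,d,b\}$ or among $\{r,d,t\}$. So Family 2 or Family 3 lies in $\mathcal M_1^C(\Phi)$. In each case Lemmas A.5 and A.6 show that satisfiability is $\Sigma^1_1$-hard, and hence that validity is $\Pi^1_1$-hard. ∎

**Proof of Corollary 4.3:** In all three families, $X_i$ and $K_i$ agree. Replacing $K_i$ by $X_i$ throughout the argument proves (a).

For (b), we recall what is needed of the definition. An extended structure assigns each state $s$ a nonempty vocabulary $L(s)\subseteq\Phi$. A sentence is valid if it is true at every state whose vocabulary contains its primitive propositions. At a state with $L(s)=\Phi$, the clauses for $\neg$, $\wedge$, and $\forall$ are those of Section 2. Ordinary structures satisfying *agpp* and *ka* are the extended structures with $L(s)=\Phi$ everywhere.

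Thus the $M_G$ are extended structures. The sentence $\sigma$ mentions every member of $\Phi$, so a counterexample to $\neg(\sigma\wedge\theta^*)$ must be a state with $L(s)=\Phi$. The converse direction of Lemma A.5 uses only the clauses for $\neg$, $\wedge$, and $\forall$ at that state, so it applies unchanged. ∎
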